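\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}

\title{Comparison-Based Algorithms for Minimum $s$-$t$ Cut\\ and Bounded-Degree Submodular Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized algorithm that finds an exact minimum $s$-$t$ cut of a directed graph when it can only ask which of two $s$-$t$ cuts is cheaper. The algorithm runs in polynomial time if the capacities are polynomially bounded integers. Polynomially many comparisons were known to suffice, but the algorithm took exponential time (Cohen-Addad et al.; STOC 2026). More generally, we minimize any submodular function of constant degree from comparisons, in time polynomial in the size of the ground set and the number of distinct function values.
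\end{abstract}

\section{Introduction}

Most algorithms in combinatorial optimization do arithmetic on the objective. They add costs, subtract flows from capacities, and average marginal values. Yet the optimal solutions depend only on how the objective \emph{orders} the feasible solutions. When the objective expresses a person's preferences, this order may be all that one can observe. It is natural to ask whether the order is enough for efficient optimization.

Cohen-Addad et al.~\cite{CA} began a systematic study of this question. Their \emph{comparison oracle} takes two feasible solutions and reports whether the first costs less than, the same as, or more than the second. Building on Kane, Lovett, Moran and Zhang~\cite{KLMZ}, they showed that polynomially many comparisons suffice for a linear objective over any set system. Their general algorithm takes exponential time, and they asked which problems can also be solved efficiently. They gave polynomial-time algorithms for matroid bases, matroid intersection, shortest paths, and global minimum cut in simple graphs. Comparisons have also been studied for learning~\cite{BVW} and for approximately maximizing~\cite{Max} submodular functions.

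\subsection{Minimum $s$-$t$ Cut from Comparisons}

An $s$-$t$ cut of a directed graph is a vertex set that contains $s$ and not $t$. Its value is the total capacity of the arcs that leave it. The algorithm knows the vertices, but not the arcs or their capacities.

The undirected \emph{global} minimum cut problem is well understood in this model. Apart from a few tiny exceptions, a simple unweighted graph can be reconstructed from comparisons of its cuts~\cite{CA}. Weighted graphs cannot, even up to scaling. For integer weights at most $B$, Cohen-Addad et al.\ gave an algorithm with running time $(nB)^{O(k^2\log B)}$, where $k$ is the number of distinct weighted degrees. Fox and Woodruff~\cite{FW} then solved the weighted problem in polynomial time, by minimizing any \emph{symmetric} submodular function with $O(n^3)$ comparisons.

Their contraction argument needs symmetry, which is lost once we fix terminals or direct the edges. Flow algorithms do not apply either, because comparisons do not determine residual capacities. To our knowledge, no polynomial-time comparison algorithm was known for minimum $s$-$t$ cut with polynomially bounded capacities, even in undirected graphs. We give one.

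\begin{theorem}\label{thm:st}
Let $G$ be a directed graph on $n$ vertices with integer capacities in $[0,B]$. There is a randomized algorithm that, given the vertices, $s$, $t$, $B$, and a comparison oracle for $s$-$t$ cuts, runs in time $\poly(n,B)$ and outputs a minimum $s$-$t$ cut with probability at least $2/3$.
\end{theorem}

This is a special case of a result on submodular functions. A set function has \emph{degree at most $r$} if it is a polynomial of degree at most $r$ in the indicator variables of the elements. Cut functions have degree at most two.

\begin{theorem}\label{thm:main}
Fix $r\ge1$. Let $f:2^V\to\R$ be a submodular function of degree at most $r$ that takes at most $M$ distinct values, and let $n=|V|$. There is a randomized algorithm that, given $V$, $M$, and a comparison oracle for $f$, runs in time $\poly(n,M)$ and outputs a minimizer of $f$ with probability at least $1-2^{-n-2}$.
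\end{theorem}

The values of $f$ may be arbitrary unknown reals. For example, Theorem~\ref{thm:main} covers graphs with constantly many distinct capacities, whatever their sizes. It does not give polynomial time for arbitrary capacities, and we leave that case open. The exponent of our running time is very large.

\subsection{Directed Global Cuts, Hypergraphs, and Valued Constraints}

Theorem~\ref{thm:main} applies to three more problems that lack symmetry. Each algorithm below is randomized and succeeds with probability at least $2/3$.

\begin{enumerate}
\item \textbf{Directed global cuts}: The task is to find a nonempty proper vertex set with the least outgoing capacity. The oracle compares two such sets.

\begin{theorem}\label{thm:global}
For integer capacities in $[0,B]$, a directed global minimum cut can be found from comparisons in time $\poly(n,B)$.
\end{theorem}

\item \textbf{Hypergraphs}: A cut pays for every hyperedge that it splits. The global problem is symmetric and is covered by~\cite{FW}. We solve the version with terminals.

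\begin{theorem}\label{thm:hyper}
In a hypergraph of constant rank with integer weights in $[0,B]$, a minimum $s$-$t$ cut can be found from comparisons in time $\poly(n,B)$.
\end{theorem}

\item \textbf{Valued constraints}: The objective is a sum of unknown submodular cost functions, each on a few of $n$ Boolean variables. The oracle compares only the total costs of two assignments.

\begin{theorem}\label{thm:csp}
A sum of $k$ submodular constraints of constant arity with integer costs in $[0,B]$ can be minimized from comparisons in time $\poly(n,k,B)$.
\end{theorem}
\end{enumerate}

\subsection{Our Techniques}

We cannot learn the values of $f$, so we guess them roughly. We show that $O(\log(nM))$ guessed bits suffice, and we try all guesses. A wrong guess does no harm, since every candidate solution is checked by a comparison.

\medskip\noindent
The first ingredient is a minimization procedure that tolerates rough values. Suppose that the values of the sets seen so far have the form $b_0+\sum_i\theta_ib_i$. The vectors $b_i$ are known, and $\theta$ is unknown with squared length $O(\log(nM))$ in a suitable weighted norm. A fine net of such $\theta$ has superpolynomial size. We instead run one subgradient method for all $\theta$ at once, with an iterate that is a polynomial in a random vector $z$. The analysis weights the sample $z$ by $e^{\ip{\theta}{z}}$. This turns multiplication by the unknown $\theta_i$ into differentiation by $z_i$, which we control through integration by parts as in Stein's identity~\cite{Stein}. The iteration follows Blackwell's approachability argument~\cite{Bla}. Our choice of polynomials resembles the weighted truncations used for parametric equations~\cite{CDS}.

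\medskip\noindent
The second ingredient shows that the values do have this form. We take unions and intersections of the best sets found so far. Comparisons then yield a \emph{ruler}: a sequence of sets along which the excess over the minimum grows by a factor of at most $1+1/j$ in step $j$. Far along the ruler the steps are short, and $O(1)$ guessed bits per doubling of $j$ are enough.

\medskip\noindent
The first steps of a ruler are long, and here we use the degree. As in the subspace learning method of~\cite{CA}, each tie between two sets is a linear equation on the coefficients of $f$. We show how to find enough ties to confine $f$ to a space of polylogarithmic dimension.

\medskip\noindent
The outer loop collects implications of the form ``every minimizer that contains $u$ contains $v$'', as in the algorithm of Iwata, Fleischer and Fujishige~\cite{IFF}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and recalls standard facts. Section~\ref{sec:warm} treats the easier setting in which a rough description of the values is given. Section~\ref{sec:main} constructs these descriptions and proves Theorem~\ref{thm:main}. Section~\ref{sec:impl} deals with numerical precision and derives the other theorems.

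\section{Preliminaries}\label{sec:prelim}

Let $V=\{1,\dots,n\}$ with $n\ge2$. Put $N=n+M+2$ and $\rho=1-\frac1{100r}$. Hidden constants depend only on $r$, and $\log$ has base two. For $g\in\R^V$ and $S\subseteq V$, write $g(S)=\sum_{v\in S}g_v$.

A \emph{lattice} is a family of sets closed under union and intersection. A function $F$ on a lattice is \emph{submodular} if $F(S)+F(T)\ge F(S\cup T)+F(S\cap T)$ for all members $S,T$.

\begin{definition}[Greedy vector]
Let $F:2^V\to\R$ satisfy $F(\emptyset)=F(V)=0$. Let $(v_1,\dots,v_n)$ be an ordering of $V$ with prefixes $S_k=\{v_1,\dots,v_k\}$. Its \emph{greedy vector} $g$ is given by $g_{v_k}=F(S_k)-F(S_{k-1})$. For $x\in\R^V$ with $x_{v_1}\ge\dots\ge x_{v_n}$, the \emph{Lov\'asz extension} is
\[
\widehat F(x)=\ip gx=\sum_{k=1}^{n-1}F(S_k)\,(x_{v_k}-x_{v_{k+1}}).
\]
\end{definition}

The extension is linear in $F$ and Lipschitz in $x$. It is nonnegative whenever $F$ is. These properties do not need submodularity. The next two do.

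\begin{fact}[\cite{Edm,Lov}]\label{fact:sub}
Let $F:2^V\to\R$ be submodular.
\begin{enumerate}
\item If $F(\emptyset)=F(V)=0$, then $g(S)\le F(S)$ for every greedy vector $g$ and every $S$.
\item Given $A_1,\dots,A_k\subseteq V$, let $B_j$ be the set of elements that lie in at least $j$ of them. Then $\sum_{i=1}^kF(A_i)\ge\sum_{j=1}^kF(B_j)$.
\end{enumerate}
\end{fact}

We sample from the hyperbolic secant density $\nu(z)=\frac12\operatorname{sech}(\pi z/2)$ on $\R$. It satisfies $|\nu'/\nu|<2$, and $\E\,e^{\theta z}=1/\cos\theta$ for $|\theta|<\pi/2$. Its orthogonal polynomials~\cite{Mei} are defined by
\begin{equation}\label{eq:gen}
\sum_{k\ge0}P_k(z)\,y^k=(1+y^2)^{-1/2}e^{z\arctan y}\qquad(|y|<1).
\end{equation}
The polynomial $P_k$ has rational coefficients and leading term $z^k/k!$. For $\alpha\in\mathbb Z_{\ge0}^m$, put $P_\alpha(z)=\prod_iP_{\alpha_i}(z_i)$. We write $\|\cdot\|$ for the norm of $L^2(\nu^m)$, $|\cdot|$ for the Euclidean norm, and $\partial_i$ for $\partial/\partial z_i$.

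\begin{fact}\label{fact:poly}
The $P_\alpha$ are orthonormal. Every polynomial $p$ of degree at most $k$ satisfies $\|\partial_ip\|\le k\|p\|$.
\end{fact}
\begin{proof}
For $y=\tan\theta$, the right side of~\eqref{eq:gen} is $e^{\theta z}\cos\theta$. The product of two such functions has mean $\cos\theta\cos\theta'/\cos(\theta+\theta')=1/(1-yy')$. Comparing coefficients gives orthonormality. Differentiating~\eqref{eq:gen} gives $P_k'=P_{k-1}-\frac13P_{k-3}+\frac15P_{k-5}-\cdots$. So on polynomials of degree at most $k$, the operator $\partial_i$ is a sum of at most $k$ scaled shifts of the basis, each of norm at most one.
\end{proof}

\section{Warm-up: Minimization with Roughly Known Values}\label{sec:warm}

In this section, $\cC\subseteq2^V\setminus\{\emptyset,V\}$ is a lattice. For $S\subseteq V$, let $\bar S$ be the smallest member of $\cC\cup\{\emptyset,V\}$ that contains $S$. We assume that $\bar S$ can be computed in polynomial time. We have a comparison oracle for a submodular function $h:\cC\to[-\frac12,n^2-\frac12]$, and a list $\cR\subseteq\cC$ of sets with distinct values. A set in $\cC$ is \emph{new} if its value differs from all values on $\cR$.

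\begin{definition}[Model]\label{def:model}
Fix a constant $C$. A \emph{model} consists of rational vectors $b_0,\dots,b_m$ indexed by $\cR$ and positive integers $q_1,\dots,q_m$, called \emph{depths}. It has encoding length at most $N^C$ and satisfies
\begin{equation}\label{eq:model}
2\sum_{i\ge1}|b_i(R)|\le b_0(R)\le N^C\quad\text{for all }R\in\cR,\qquad\sum_i4^{-q_i}\le C\log N.
\end{equation}
The model \emph{fits} $h$ if there is $\theta\in\R^m$ such that $h=b_0+\sum_i\theta_ib_i$ on $\cR$ and
\begin{equation}\label{eq:fit}
\rho^{-q_i}\theta_i^2\le\tfrac1{25}\quad\text{for all }i,\qquad\sum_i\rho^{-q_i}\theta_i^2\le C\log N.
\end{equation}
\end{definition}

The algorithm receives the model but not $\theta$. We prove the following.

\begin{theorem}\label{thm:warm}
Algorithm~\ref{alg:new}, with suitable parameters $Q=O(\log N)$ and $L=N^{O(1)}$, has these properties.
\begin{enumerate}
\item On every model it runs in time $N^{O(1)}$, and it either outputs a new set or fails.
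\item If the model fits $h$ and some $S^*\in\cC$ has $h(S^*)=-\frac12$, it outputs a new set with probability at least $1/2$.
\end{enumerate}
\end{theorem}

For now we allow exact real arithmetic. Section~\ref{sec:precision} removes this assumption.

We first extend $h$ to all subsets of $V$ in the usual way (see~\cite{Sch}). Put $h(\emptyset)=h(V)=0$ and $h^\sharp(S)=h(\bar S)+n^2|\bar S\setminus S|$.

\begin{claim}\label{cl:ext}
The function $h^\sharp$ is submodular on $2^V$.
\end{claim}
\begin{proof}
The sets $\emptyset$ and $V$ are comparable to every set, so $h$ is submodular on $\cC\cup\{\emptyset,V\}$. Its values differ by at most $n^2$. Hence $\mu(S)=h(S)+n^2|S|$ is monotone and submodular on this lattice. Since $\overline{S\cup T}=\bar S\cup\bar T$ and $\overline{S\cap T}\subseteq\bar S\cap\bar T$, the function $S\mapsto\mu(\bar S)$ is submodular. So is $h^\sharp(S)=\mu(\bar S)-n^2|S|$.
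\end{proof}

We extend the model similarly. If $T\in\cC$ has the same value as $R\in\cR$, put $b_i(T)=b_i(R)$. If $T$ is new or $T\in\{\emptyset,V\}$, put $b_i(T)=0$. Define
\[
F_0(S)=b_0(\bar S)+n^2|\bar S\setminus S|,\qquad F_i(S)=b_i(\bar S)\quad(1\le i\le m).
\]
These functions can be evaluated with comparisons. They vanish at $\emptyset$ and $V$, and $2\sum_{i\ge1}|F_i|\le F_0$ everywhere. Their greedy vectors have $\ell_1$ norm at most $\Gamma=2n(N^C+n^3)$.

Let $\cA=\{\alpha\in\mathbb Z_{\ge0}^m:\ip q\alpha\le Q\}$. By~\eqref{eq:model},
\begin{equation}\label{eq:size}
|\cA|\le\sum_{\alpha\in\mathbb Z_{\ge0}^m}4^{Q-\ip q\alpha}=4^Q\prod_i(1-4^{-q_i})^{-1}\le4^QN^{O(1)}.
\end{equation}
The iterate $x$ consists of a vector $x_\alpha\in\R^V$ for each $\alpha\in\cA$. We view it as the vector-valued polynomial $x(z)=\sum_\alpha P_\alpha(z)x_\alpha$.

\begin{algorithm}[ht]
\caption{\textsc{Find-New-Set}}\label{alg:new}
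\begin{algorithmic}[1]
\Require The lattice $\cC$, the list $\cR$, a model, and a comparison oracle for $h$
\Ensure A new set, or failure
\State $x_\alpha\gets0$ for all $\alpha\in\cA$.
\For{$L$ iterations}
\State Sample $z\sim\nu^m$. Sort $V$ by decreasing $x(z)$, breaking ties by index.
\State If $\bar S$ is new for some prefix $S$ of this ordering, output $\bar S$ and stop.\label{line:stop}
\State Let $g_0,\dots,g_m$ be the greedy vectors of $F_0,\dots,F_m$ for this ordering.
\State $\xi_\alpha\gets P_\alpha(z)\,g_0+\sum_{i\ge1}\partial_iP_\alpha(z)\,g_i$ and $x_\alpha\gets x_\alpha-\xi_\alpha$, for all $\alpha\in\cA$.
\EndFor
\State Report failure.
\end{algorithmic}
\end{algorithm}

For the analysis, we let all $L$ iterations run even if Line~\ref{line:stop} finds a set. This makes sense because the $F_i$ are defined everywhere.

\begin{claim}\label{cl:parts}
For every fixed $x$, the update satisfies $\E_z\ip x\xi\ge0$. The final iterate satisfies $\E|x|^2\le L|\cA|\Gamma^2(1+mQ)^2$.
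\end{claim}
\begin{proof}
We have $\ip x\xi=\ip{x(z)}{g_0}+\sum_i\ip{\partial_ix(z)}{g_i}$. Each polynomial $x_u(z)-x_v(z)$ either is identically zero or vanishes only on a closed null set. Outside these null sets the ordering is locally constant. So, almost everywhere,
\[
\ip x\xi=\widehat F_0(x(z))+\sum_{i\ge1}\partial_i\big[\widehat F_i(x(z))\big].
\]
Each $\widehat F_i(x(z))$ is locally Lipschitz, and it and its derivatives grow at most polynomially. Put $s_i=-\nu'(z_i)/\nu(z_i)$. Integration by parts gives
\[
\E_z\ip x\xi=\E_z\Big[\widehat F_0(x(z))+\sum_{i\ge1}s_i\widehat F_i(x(z))\Big].
\]
Since $|s_i|<2$, the set function $F_0+\sum_is_iF_i$ is nonnegative for every $z$. Its Lov\'asz extension is therefore nonnegative, which proves the first statement.

It follows that $\E_z|x-\xi|^2\le|x|^2+\E_z|\xi|^2$. Each $P_\alpha$ with $\alpha\in\cA$ has degree at most $Q$, so Fact~\ref{fact:poly} gives $\E_z|\xi_\alpha|^2\le\Gamma^2(1+mQ)^2$. Sum over $\alpha$ and over the iterations.
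\end{proof}

Now suppose that the model fits $h$ with vector $\theta$. Put $y_i=\tan\theta_i$ and
\[
w(z)=\prod_ie^{\theta_iz_i}\cos\theta_i=\sum_{\alpha}y^\alpha P_\alpha(z).
\]
Then $w>0$, $\E w=1$, and $\partial_iw=\theta_iw$. Let $w^\perp$ be the part of this series with $\alpha\notin\cA$, and put $\varepsilon(z)=\Gamma\big(|w^\perp(z)|+\sum_i|\partial_iw^\perp(z)|\big)$.

\begin{claim}\label{cl:tail}
Let $D=e^{2C\log N}$. Then $\sum_\alpha y^{2\alpha}=\|w\|^2\le D^2$. Moreover, there is $Q=O(\log N)$, independent of $\theta$, for which $\E\,\varepsilon(z)\le1/100$.
\end{claim}
\begin{proof}
By~\eqref{eq:fit} we have $|\theta_i|\le1/5$, and so $y_i^2\le2\theta_i^2$. Using $(1-a)^{-1}\le e^{2a}$ for $0\le a\le1/2$, we get
\[
\sum_\alpha\rho^{-\ip q\alpha}y^{2\alpha}=\prod_i(1-\rho^{-q_i}y_i^2)^{-1}\le e^{4C\log N}=D^2.
\]
This proves the first statement. It also shows that the terms of $w$ with $\ip q\alpha=k$ have total norm at most $\rho^{k/2}D$. These terms form a polynomial of degree at most $k$. By Fact~\ref{fact:poly},
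\[
\E\,\varepsilon(z)\le\Gamma D\sum_{k>Q}(1+mk)\rho^{k/2}.
\]
Since $\Gamma$, $D$ and $m$ are $N^{O(1)}$, it suffices to take $Q$ to be a large constant multiple of $\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
Take $Q$ from Claim~\ref{cl:tail}. By~\eqref{eq:size} and Claim~\ref{cl:parts}, we can choose $L=N^{O(1)}$ such that $D^2/L\le1/100$ and the final iterate has $D\sqrt n\,\E|x|/L\le1/100$. The first property is now clear.

For the second, suppose that no new set is found. Then $F_0+\sum_i\theta_iF_i=h^\sharp$ on all prefixes of all orderings that occur. In each iteration, $g_0+\sum_i\theta_ig_i$ is thus a greedy vector of $h^\sharp$. Claim~\ref{cl:ext} and Fact~\ref{fact:sub} give $g_0(S^*)+\sum_i\theta_ig_i(S^*)\le-\frac12$. Multiplying by $w(z)$, we obtain
\[
-\tfrac12w(z)\ge w(z)g_0(S^*)+\sum_i\partial_iw(z)\,g_i(S^*)\ge\sum_{\alpha\in\cA}y^\alpha\xi_\alpha(S^*)-\varepsilon(z).
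\]
Average this over the samples $z^1,\dots,z^L$. The updates sum to $-x$, where $x$ is the final iterate. By Cauchy--Schwarz,
\begin{equation}\label{eq:contra}
\frac1{2L}\sum_jw(z^j)\le\frac{D\sqrt n\,|x|}{L}+\frac1L\sum_j\varepsilon(z^j).
\end{equation}
So failure implies~\eqref{eq:contra}, and it remains to bound the probability of~\eqref{eq:contra}. By Chebyshev's inequality, the left side is at most $1/4$ with probability at most $4D^2/L\le1/25$. The right side has mean at most $1/50$, so it is at least $1/4$ with probability at most $2/25$. The algorithm fails with probability at most $3/25$.
\end{proof}

\section{Bounded-Degree Submodular Minimization}\label{sec:main}

We now prove Theorem~\ref{thm:main}. The algorithm maintains a set of arcs on $V$. Let $\cL$ be the lattice of sets that no arc leaves. An ordered pair $(u,v)$ is \emph{open} if $v$ is not reachable from $u$. For each open pair, the algorithm stores a set $X_{uv}\in\cL$ that contains $u$ and not $v$.

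Let $(u_0,v_0)$ be an open pair whose stored set has the largest value. Write
\[
X=X_{u_0v_0},\qquad\cC=\{S\in\cL:u_0\in S,\ v_0\notin S\}.
\]
For nonempty $S$, the closure $\bar S$ is the set reachable from $S\cup\{u_0\}$ if that set avoids $v_0$, and is $V$ otherwise. Every $S\in\cC$ can be written as
\begin{equation}\label{eq:generate}
S=\bigcup_{u\in S}\ \bigcap_{v\notin S}X_{uv}.
\end{equation}
When $X$ is not a minimizer, we define the \emph{excess}
\[
e(S)=\frac{f(S)-\min f}{f(X)-\min f}.
\]
It is nonnegative and submodular, so $e(S\cup T)$ and $e(S\cap T)$ are both at most $e(S)+e(T)$. Every stored set has excess at most one. By~\eqref{eq:generate}, $e\le n^2$ on $\cC$. Hence $h=e-\frac12$ meets the assumptions of Section~\ref{sec:warm}, and comparisons of $h$ are comparisons of $f$. Most of this section is devoted to the next theorem.

\begin{theorem}\label{thm:models}
Let $\cR\subseteq\cC$ be a nonempty list of sets with distinct values, all at least $f(X)$. In deterministic time $N^{O(1)}$, one can compute from comparisons a list of models on $\cR$. If $X$ is not a minimizer, then one of these models fits $h=e-\frac12$. The constant $C$ of Definition~\ref{def:model} depends only on $r$.
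\end{theorem}

We begin with the only lemma that uses the degree of $f$.

\begin{lemma}\label{lem:dim}
In deterministic time $N^{O(1)}$, one can compute from comparisons a rational basis of a space $W$ of functions of degree at most $r$. The space contains $f$ and the constants, and has dimension at most $d$, for an explicit integer $d=O(\log^rN)$.
\end{lemma}
\begin{proof}
Put $k=\lceil4^r\ln N\rceil+2$ and $d=(r+1)!\,k^r$. Start with the space $W$ of all functions of degree at most $r$. While $\dim W>d$, we find sets $S,S'$ with $f(S)=f(S')$ and $g(S)\ne g(S')$ for some $g\in W$. We then impose the equation $g(S)=g(S')$ on $W$. This keeps $f$ and the constants and lowers the dimension, so it happens at most $(n+1)^r$ times. The equations have coefficients $0,\pm1$.

It remains to find $S$ and $S'$. Identify multilinear monomials with subsets $A\subseteq V$. Order them by size, and break ties by $\sum_{v\in A}2^v$. Gaussian elimination gives a basis of $W$ with distinct leading monomials. More than $r!\,k^r$ of these monomials have the same size. By the sunflower lemma~\cite{ER}, whose proof is a polynomial-time procedure, we can find $g_1,\dots,g_k\in W$ with leading monomials $T\cup T_1,\dots,T\cup T_k$. Here $T,T_1,\dots,T_k$ are pairwise disjoint and each $T_j$ is nonempty. Their union $U$ has at most $rk=O(\log N)$ elements. We sort all subsets of $U$ by value, and claim that two of them form a suitable pair.

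Suppose not. Then $(g_j(S))_{j\le k}$ takes at most $M$ values as $S$ ranges over the subsets of $U$. For $S\subseteq U\setminus T$, define
\[
p_j(S)=\sum_{A\subseteq T}(-1)^{|T\setminus A|}g_j(S\cup A).
\]
This keeps the monomials of $g_j$ that lie in $U$ and contain $T$, and divides them by $T$. Thus $p_j$ has leading monomial $T_j$. The vector $(p_j(S))_{j\le k}$ takes at most $M^{2^r}$ values. So it is constant on a family $\mathcal Z$ that contains at least an $M^{-2^r}$ fraction of the subsets of $U\setminus T$.

We bound $|\mathcal Z|$ by the footprint argument~\cite{GH}. On $\mathcal Z$, the monomial $T_j$ equals a linear combination of smaller monomials. Multiplying by $A\setminus T_j$ shows the same for every monomial $A\supseteq T_j$. Hence the monomials that contain no $T_j$ span all functions on $\mathcal Z$, and $|\mathcal Z|$ is at most their number. Their fraction among all subsets of $U\setminus T$ is at most $(1-2^{-r})^k\le e^{-k/2^r}<M^{-2^r}$. This is a contradiction.
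\end{proof}

In the following constructions, the analysis assumes that $X$ is not a minimizer, so that $e$ is defined and $e\in W$. The computations use only $W$ and comparisons, and their running time does not depend on this assumption.

\begin{lemma}[Ruler]\label{lem:ruler}
Let $Y$ be the union, or the intersection, of given sets $Y_1,\dots,Y_k$, where $1\le k\le n$. With $O(n^2)$ comparisons one can find sets $Z_1,Z_2,\dots$ such that:
\begin{enumerate}
\item $Z_1$ is one of the $Y_i$, $Z_j=Z_n$ for $j\ge n$, and $f(Z_n)\ge f(Y)$;
\item $f(Z_j)\le f(Z_{j+1})$ and $e(Z_{j+1})\le(1+1/j)\,e(Z_j)$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For nonempty $I\subseteq\{1,\dots,k\}$, let $Y_I$ be the union, respectively the intersection, of the $Y_i$ with $i\in I$. If $|I|=j+1\ge2$, we claim that
\[
\sum_{i\in I}e(Y_{I\setminus\{i\}})\ge j\,e(Y_I).
\]
For unions, each element of $Y_I$ lies in at least $j$ of the sets $Y_{I\setminus\{i\}}$, and the other elements lie in none. For intersections, each element of $Y_I$ lies in all of them, and the other elements lie in at most one. In both cases, at least $j$ of the sets $B_1,\dots,B_{j+1}$ in Fact~\ref{fact:sub} equal $Y_I$. The remaining one has nonnegative excess, and the claim follows.

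Start with $I_k=\{1,\dots,k\}$. Obtain $I_j$ from $I_{j+1}$ by deleting the index that makes $f(Y_{I_j})$ largest. By the claim, $e(Y_{I_{j+1}})\le(1+1/j)e(Y_{I_j})$. Let $Z_j$ be a set of largest value among $Y_{I_1},\dots,Y_{I_j}$, and put $Z_j=Z_k$ for $j>k$.
\end{proof}

Two rulers cover the whole list. Let $R^*$ have the largest value in $\cR$. For $u\in R^*$, put $Y_u=\bigcap_{v\notin R^*}X_{uv}$, and let $u^*$ maximize $f(Y_u)$.
\begin{itemize}
\item The first ruler is built from the intersection that defines $Y_{u^*}$. It serves the sets $R\in\cR$ with $f(R)\le f(Y_{u^*})$.
\item The second ruler is built from the union $R^*=\bigcup_uY_u$. It serves the other sets in $\cR$.
\end{itemize}
In both cases a served set satisfies $f(Z_1)\le f(R)\le f(Z_n)$. For the first ruler, the lower bound holds because $Z_1$ is a stored set, so $f(Z_1)\le f(X)\le f(R)$. We discard a ruler that serves no set.

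Let $K=2^J$ be the least power of two with $K\ge2000d^3$. Thus $K=O(\log^{3r}N)$.

\begin{definition}[Blocks]
Assign each $R\in\cR$ to an index $0\le i<\lceil\log n\rceil$ of its ruler such that $f(Z_{2^i})\le f(R)\le f(Z_{2^{i+1}})$. The sets with the same ruler and index form a \emph{block}, whose \emph{height} is $E=e(Z_{2^i})$. The block is \emph{early} if $i<J$, and \emph{late} otherwise.
\end{definition}

By Lemma~\ref{lem:ruler}, the ratio $e(Z_j)/j$ is nonincreasing. So all members of a block have excess in $[E,2E]$. There are $O(\log n)$ blocks, and at most $2J$ of them are early.

\begin{claim}\label{cl:anchors}
For each block, one can compute sets $A_0,\dots,A_K$ and an index $j(R)$ for each member $R$ such that:
\begin{enumerate}
\item $E\le e(A_0)\le\dots\le e(A_K)\le2E$;
\item $0\le e(R)-e(A_{j(R)})\le dE/K$ for each member $R$;
\item if the block is late, then $e(A_{j+1})-e(A_j)\le E/K$ for all $j$.
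\end{enumerate}
\end{claim}
\begin{proof}
For a late block, take $A_j=Z_{2^i(1+j/K)}$. Each step of the ruler from index $2^i$ onwards raises the excess by at most $E/2^i$. This gives the first and third properties. For the second, let $j(R)$ be the last index with $f(A_j)\le f(R)$.

For an early block, let $R_1,\dots,R_p$ be its members in increasing order of value. Consider the polytope
\[
\mathcal P=\Big\{a\in\R_{\ge0}^{p-1}:\ \sum_\ell a_\ell\le1,\ \text{and some $g\in W$ has }a_\ell=g(R_{\ell+1})-g(R_\ell)\text{ for all }\ell\Big\}.
\]
Compute $\gamma_\ell=\max_{a\in\mathcal P}a_\ell$ by linear programming. Taking $g=e/E$ shows that $e(R_{\ell+1})-e(R_\ell)\le\gamma_\ell E$.

We claim that $\sum_\ell\gamma_\ell\le d$. The span of $\mathcal P$ has some dimension $d'\le d$. Choose $a^1,\dots,a^{d'}\in\mathcal P$ with the largest absolute determinant in this span. By Cramer's rule, every $a\in\mathcal P$ is a combination of them with coefficients in $[-1,1]$. Hence $\gamma_\ell\le\sum_ka^k_\ell$, and summing over $\ell$ proves the claim.

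Split $R_1,\dots,R_p$ greedily into maximal consecutive groups whose internal gaps have total $\gamma$-weight at most $d/K$. Every group except the last, together with the gap after it, has weight more than $d/K$. So there are at most $K$ groups. Let the $A_j$ be the first members of the groups, repeating the last one as needed. Let $j(R)$ point to the group of $R$.
\end{proof}

We describe the sequence $e(A_0),\dots,e(A_K)$ in the Faber--Schauder basis of functions on $\{0,\dots,K\}$. Depth $1$ consists of the functions $1-j/K$ and $j/K$. For $2\le q\le J+1$, depth $q$ has one hat function for each of the $2^{q-2}$ dyadic intervals of length $K/2^{q-2}$. The hat is zero outside its interval and at the ends, one at the midpoint, and linear in between. There are $K+1$ functions in all. Each depth $q$ has at most $2^q$ functions, and they sum to at most one at every point.

In this basis, the two coefficients of depth $1$ are the first and last terms of the sequence. The coefficient of a hat is the value at its midpoint minus the average of the values at its ends.

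\begin{proof}[Proof of Theorem~\ref{thm:models}]
We build a fitting model from some discrete data about $e$, and show that these data have $N^{O(1)}$ possible values. The algorithm tries all of them and keeps the results that satisfy~\eqref{eq:model}.

\medskip\noindent\emph{Scales.}
For a block of height $E$, let $H$ be the integer power of two with $H\le E<2H$. Write $H(R)=H$ for its members. A ruler that serves $R$ has $1/n\le e(R)/n\le e(Z_1)\le e(R)\le n^2$. So its first scale has $O(\log n)$ possible values. From one index $i$ to the next, the scale stays the same or doubles. All scales together have $n^{O(1)}$ possible values.

\medskip\noindent\emph{Rounded coefficients.}
In each block, expand
\[
e(A_j)/H=\sum_\phi c_\phi\,\phi(j)
\]
in the basis above. The sequence is nondecreasing and lies in $[1,4]$. The coefficient of a hat is at most half the increase across its interval, in absolute value. Hence $\sum|c_\phi|\le8$ at each depth. In a late block, Claim~\ref{cl:anchors} also gives $|c_\phi|\le2^{3-q}$ at depth $q$.

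Put $\kappa=(1-\rho)/50$ and $\tau_q=\kappa^2\rho^{4q}$. For $\phi$ of depth $q$, let $\tilde c_\phi$ be $c_\phi$ rounded towards zero to a multiple of $\tau_q$. We count the possibilities for $\tilde c$.
\begin{enumerate}
\item Consider a late block. Since $\rho^4>1/2$, we have $2^{3-q}<\tau_q$ beyond a constant depth, and there $\tilde c_\phi=0$. So the block has $O(1)$ possibilities. All late blocks together have $2^{O(\log n)}$.
\item Consider an early block. The $K+1$ integers $\tilde c_\phi/\tau_q$ have $\ell_1$ norm at most $\Lambda=8(J+1)/\tau_{J+1}$. Since $\log(1/\rho)\le1/(50r)$, we have $\rho^{-4J}\le K^{2/(25r)}=O(\log^{0.24}N)$. Thus $\Lambda=O(\sqrt{\log N})$. The block has at most $(2K+3)^\Lambda$ possibilities. All early blocks together have $2^{O(J^2\Lambda)}=N^{O(1)}$.
\end{enumerate}

\medskip\noindent\emph{The model.}
For $R\in\cR$, put $b_0(R)=H(R)\sum_\phi\tilde c_\phi\,\phi(j(R))-\frac12$, using the coefficients of the block of $R$. The other vectors are of two kinds.

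The first kind accounts for the rounding. For each block and each $\phi$ of depth $q$, we include a vector of depth $q$. It is zero outside the block. On the block, the vector and its coefficient are
\[
b_\phi(R)=\kappa\rho^qH\,\phi(j(R)),\qquad\theta_\phi=\frac{c_\phi-\tilde c_\phi}{\kappa\rho^q}.
\]
Since $|c_\phi-\tilde c_\phi|\le\min\{\tau_q,|c_\phi|\}$, we have
\[
\rho^{-q}\theta_\phi^2\le\kappa^2\le\tfrac1{25}\qquad\text{and}\qquad\rho^{-q}\theta_\phi^2\le\frac{|c_\phi|\,\tau_q}{\kappa^2\rho^{3q}}=|c_\phi|\rho^q.
\]
So each block contributes at most $8/(1-\rho)$ to the sum in~\eqref{eq:fit}, and at most $\sum_{q\ge1}2^q4^{-q}=1$ to $\sum_i4^{-q_i}$. Also, $\sum_\phi|b_\phi(R)|\le\kappa H(R)/(1-\rho)=H(R)/50$.

The second kind accounts for the difference between $R$ and $A_{j(R)}$. Define linear functionals on $W$ by
\[
\lambda_R(g)=\frac{g(R)-g(A_{j(R)})}{H(R)}.
\]
Claim~\ref{cl:anchors} gives $|\lambda_R(e)|\le2d/K$. We compute sets $R^1,\dots,R^{d'}\in\cR$, with $d'\le d$, such that every $R\in\cR$ has $\lambda_R=\sum_k\beta_k(R)\lambda_{R^k}$ with $|\beta_k(R)|\le2$. This is an approximate barycentric spanner~\cite{AK}. To find it, start from any basis among the $\lambda_R$, and exchange a member whenever some coefficient exceeds two in absolute value. Each exchange at least doubles the absolute determinant, so there are polynomially many.

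For each $k\le d'$, we include a vector of depth $q=\lceil\log(2d)\rceil$. The vector and its coefficient are
\[
b_k(R)=\frac{H(R)\beta_k(R)}{100d},\qquad\theta_k=100d\,\lambda_{R^k}(e).
\]
Here $|\theta_k|\le200d^2/K\le1/(10d)$ and $\rho^{-q}\le2^q\le4d$, so $\rho^{-q}\theta_k^2\le1/(25d)$. These vectors contribute at most one to the sum in~\eqref{eq:fit}, and at most one to $\sum_i4^{-q_i}$. Also, $\sum_k|b_k(R)|\le H(R)/50$.

\medskip\noindent\emph{Verification.}
By construction,
\[
b_0(R)+\sum_i\theta_ib_i(R)=e(A_{j(R)})-\tfrac12+H(R)\lambda_R(e)=e(R)-\tfrac12.
\]
There are $O(\log n)$ blocks, so~\eqref{eq:fit} and the bound on $\sum_i4^{-q_i}$ hold. We have shown that $\sum_{i\ge1}|b_i(R)|\le H(R)/25$. Since $e(R)\ge\max\{1,H(R)\}$ and all $|\theta_i|\le1$,
\[
b_0(R)\ge\frac{H(R)}2-\frac{H(R)}{25}\ge2\sum_{i\ge1}|b_i(R)|.
\]
All vectors can be computed from the scales and the rounded coefficients. Their entries and encoding length are $N^{O(1)}$. So, for a large enough $C$, this is a model that fits $h$.
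\end{proof}

Algorithm~\ref{alg:improve} combines Theorems~\ref{thm:warm} and~\ref{thm:models} to look for a set in $\cC$ that is better than $X$. Algorithm~\ref{alg:main} is the outer loop.

\begin{algorithm}[ht]
\caption{\textsc{Improve}}\label{alg:improve}
\begin{algorithmic}[1]
\Require The arcs, the stored sets, and the pair $(u_0,v_0)$
\Ensure A set in $\cC$ of value less than $f(X)$, or failure
\State $\cR\gets\{X\}$.
\Loop
\State Compute the models of Theorem~\ref{thm:models}.
\State Run \textsc{Find-New-Set} on each model, $n+\lceil10\log N\rceil$ times.
\State If all runs fail, report failure and stop. Otherwise, let $R$ be one of the outputs.
\State If $f(R)<f(X)$, return $R$. Otherwise, add $R$ to $\cR$.
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Minimization from Comparisons}}\label{alg:main}
\begin{algorithmic}[1]
\Require $V$, $M$, and a comparison oracle for $f$
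\Ensure A minimizer of $f$
\State Start with no arcs. Record $\emptyset$ and $V$ as candidates.
\While{some pair is open}
\State For each open pair $(u,v)$, let $X_{uv}$ be the set reachable from $u$.
\Repeat
\State Choose an open pair $(u_0,v_0)$ that maximizes $f(X_{u_0v_0})$.
\State Call \textsc{Improve}. If it returns a set, store that set as $X_{u_0v_0}$.
\Until{\textsc{Improve} fails}
\State Record $X_{u_0v_0}$ as a candidate, and add the arc $(u_0,v_0)$.
\EndWhile
\State Output a candidate of least value.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At most $n^2$ arcs are added. Between two additions, each stored set improves fewer than $M$ times. Each call of \textsc{Improve} makes at most $M$ passes through its loop, since the values on $\cR$ are distinct. So there are at most $n^2(n^2M+1)M\le N^7$ passes in all. Each takes time $N^{O(1)}$.

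Call a pass \emph{bad} if $X$ is not a minimizer, $\cC$ contains a minimizer $S^*$, and all runs fail. Under the first two conditions, $h(S^*)=-\frac12$, and some model fits $h$ by Theorem~\ref{thm:models}. By Theorem~\ref{thm:warm}, each pass is therefore bad with probability at most $2^{-n}N^{-10}$, whatever happened before it. With probability at least $1-2^{-n-2}$, no pass is bad.

Assume this, and suppose that no candidate is a minimizer. Whenever an arc $(u_0,v_0)$ is added, the set $X$ is a candidate and so is not a minimizer. The last pass was not bad, so $\cC$ contains no minimizer. The new arc removes from $\cL$ exactly the sets in $\cC$. Hence $\cL$ always contains every minimizer. At the end no pair is open, so $\cL=\{\emptyset,V\}$. Both of these sets are candidates, which is a contradiction.
\end{proof}

\section{Implementation and Applications}\label{sec:impl}

\subsection{Numerical Precision}\label{sec:precision}
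Only Algorithm~\ref{alg:new} uses irrational numbers. Let $U$ be uniform in $(0,1)$. Then $\frac2\pi\ln\tan(\pi U/2)$ has density $\nu$. We show that polynomially many bits of each sample suffice.

Round each update $\xi$ to a fixed grid of inverse polynomial spacing $\eta$, with Euclidean error at most $L^{-2}$. Over all iterations, this adds at most $1/L$ to the bound on $(\E|x|^2)^{1/2}$. The final iterate also differs by at most $1/L$ from the negated sum of the exact updates. A larger polynomial $L$ absorbs both errors.

Next, consider a nonzero difference $x_u(z)-x_v(z)$. Its lexicographically leading coefficient has absolute value at least $\eta/Q!$. A univariate polynomial of degree at most $Q$ with leading coefficient $c$ has absolute value at least $|c|\delta^Q$ at distance $\delta\le1$ or more from its roots. Apply this to one variable at a time, and use $\nu\le1$. It follows that
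\[
\Pr\big[\,|x_u(z)-x_v(z)|<\eta\,\delta^{mQ}/Q!\,\big]\le2mQ\delta.
\]
Take $\delta$ to be a small enough inverse polynomial. With probability at least $0.99$, this event never occurs and all samples satisfy $|z_i|\le1/\delta$. Polynomially many bits then determine every ordering exactly, and every update to the required accuracy. The failure probability in Theorem~\ref{thm:warm} stays below $1/2$.

\subsection{Minimum $s$-$t$ Cut}
Let $V$ be the set of vertices other than $s$ and $t$. If $|V|\le1$, compare all cuts. Otherwise, let $f(S)$ be the capacity leaving $S\cup\{s\}$. An arc $(u,v)$ of capacity $c$ contributes $c\,x_u(1-x_v)$, where $x$ is the indicator vector of $S\cup\{s\}$. So $f$ is submodular and has degree at most two. It takes at most $n^2B+1$ values, and every comparison of $f$ is a comparison of two $s$-$t$ cuts. Theorem~\ref{thm:st} now follows from Theorem~\ref{thm:main}.

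\subsection{Directed Global Cuts}
Run the algorithm of Theorem~\ref{thm:st} for every ordered pair $(s,t)$, and return the best output. A fixed global minimum cut is an $s$-$t$ cut for some pair, and only the run for that pair needs to succeed. This gives Theorem~\ref{thm:global}.

\subsection{Hypergraphs and Valued Constraints}
A function of at most $r$ Boolean variables has degree at most $r$. A sum of $k$ such submodular functions with integer costs in $[0,B]$ is submodular and takes at most $kB+1$ values. This gives Theorem~\ref{thm:csp}. In a hypergraph of rank $r$, there are at most $n^r$ hyperedges. The cost of splitting one is a submodular function of at most $r$ variables, also after $s$ and $t$ are fixed. So Theorem~\ref{thm:hyper} is a special case of Theorem~\ref{thm:csp}.

\end{document}
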